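\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bK}{{\mathbb K}}
\newcommand{\bL}{{\mathbb L}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cN}{{\mathcal N}}
\DeclareMathOperator{\Real}{Re}

\begin{document}

\title[Approximation by Algebraic Conjugates]{A Short Proof of Voutier's
Theorem on Approximation by Algebraic Conjugates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Voutier's generalisation of Thue's
Fundamentaltheorem, with no loss in the exponent or the constant. One residue
calculation produces the approximations and expresses their error as an
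integral with positive integrand. The error estimate then reduces to the
inequality $u+1/u\geq 2$.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{V2}, Voutier generalised Thue's Fundamentaltheorem \cite{Thue} by
finding effective irrationality measures for certain fractional linear
transforms of $z^{m/n}$. Here $z$ is the quotient of two conjugate integers in
a quadratic extension of $\bQ$ or of an imaginary quadratic field.

The analytic part of his proof is spread over earlier papers. The error of the
approximations is written as an integral from $1$ to $z$, by means of Taylor's
formula and a series of binomial identities \cite[Lemmas~2.2 and~2.3]{CV}.
This integral and the approximating polynomials are then bounded using
\cite[Lemmas~7.2 and~7.3]{V1}. The outcome is passed through a general
proposition, proved in three cases, and an approximation lemma. It is natural
to ask how much of this is needed.

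We show that three brief lemmas suffice. In the variable $y=\sqrt{z}$, the two
conjugate approximants are the residues of a single function at $y$ and $1/y$.
The $r$-th error is therefore a multiple of
\[
J_{r}=\int_{0}^{\infty}\frac{u^{m/n-1}\,du}{(u+1/u+s)^{r+1}},
\qquad s=y+1/y.
\]
Each of Voutier's two alternative hypotheses on $z$ makes $s$ real and
positive, and then $J_{r}\leq J_{0}/(s+2)^{r}$. Since the $0$-th error is just
$z^{m/n}-1$, this is already the required estimate, with $1$ in place of the
constant $2.38$ used in \cite{V2}. We need no binomial identities, no
maximisation along a path depending on $z$ and no numerical work. The same
formula also gives the second theorem of \cite{V2} in a few more lines.

Several ingredients are borrowed, although everything is proved here. The
approximations are those of \cite{V2}. The contour integral is, up to a change
of variable, a two-pole version of Rickert's \cite{Rick}, and $J_{r}$ is a form
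of Euler's hypergeometric integral. Voutier used its positivity for $|z|=1$ to
obtain a \emph{lower} bound in \cite[Lemma~3.3]{V3}. He also bounded
denominators from below by evaluating at $z=1$ \cite[Lemma~3.7]{V3}, a device
that we use to keep $z$ away from $0$. Lemma~\ref{lem:size}(b) is a shortened
form of \cite[Lemma~2.6]{CV}. Lemma~\ref{lem:det} and the last step of the
proof are classical (see \cite[Lemma~4]{Baker}, \cite[Lemma~2.8]{CV} and
\cite[Lemma~3.1]{V3}).

\section{Notation}

Number fields are taken inside $\bC$, and powers have their principal values.
Throughout, $\bK$ is $\bQ$ or an imaginary quadratic field, so its non-zero
integers have absolute value at least $1$.

Fix coprime integers $0<m<n$ and write $\nu=m/n$. For an integer $r\geq0$, let
\[
X_{m,n,r}(x)={}_{2}F_{1}(-r,-r-\nu;1-\nu;x),\qquad
X^{*}_{m,n,r}(a,b)=b^{r}X_{m,n,r}(a/b).
\]
The least common denominator of the coefficients of $X_{m,n,r}$ is $D_{n,r}$.
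Given an integer $d\geq1$, the numerators of the coefficients of
$X_{m,n,r}(1-dx)$ have greatest common divisor $N_{d,n,r}$. Their denominators
divide $D_{n,r}$, so
\begin{equation}
\label{eq:int}
(D_{n,r}/N_{d,n,r})\,X_{m,n,r}(1-dx)\in\bZ[x].
\end{equation}
With $v_{p}$ the $p$-adic valuation, set
$\cN_{d,n}=\prod_{p\mid n}p^{\min(v_{p}(d),\,v_{p}(n)+1/(p-1))}$.

Finally, let $F_{r}(y)$ be the coefficient of $x^{r}$ in
$(1+yx)^{r+\nu}(1+x/y)^{r-\nu}$:
\[
F_{r}(y)=\sum_{k=0}^{r}\binom{r+\nu}{k}\binom{r-\nu}{r-k}y^{2k-r}.
\]
Its coefficients are positive. Comparing them with those of the hypergeometric
series gives
\begin{equation}
\label{eq:XF}
X^{*}_{m,n,r}(y,1/y)=M_{r}F_{r}(y),\qquad
M_{r}=\binom{r-\nu}{r}^{-1}=\frac{\Gamma(1-\nu)\,r!}{\Gamma(r+1-\nu)}.
\end{equation}

\section{Results}

The main result of \cite{V2}, its Theorem~3.2, reads as follows.

\begin{thm}[Voutier]
\label{thm:main}
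Let $\bL/\bK$ be a quadratic extension with non-trivial automorphism $\sigma$.
Take $\tau=1$ when $\bK=\bQ$, and otherwise take an integer $\tau$ of $\bK$
with $\bL=\bK(\sqrt{\tau})$. Let $\beta,\gamma,\eta$ be integers of $\bL$ with
$\beta/\gamma\notin\bK$.

Suppose that $g$ is an algebraic number for which $\eta/g$ and
$\sigma(\eta)/g$ are algebraic integers, and that $h_{0},h_{1},\ldots$ are
non-zero algebraic integers satisfying $h_{r}/g^{r}\in\bK$ and $|h_{r}|\leq h$.
Denote by $d$ the greatest positive integer for which
$(\sigma(\eta)-\eta)/(dg)$ is an algebraic integer. Suppose also that
$\cC_{n},\cD_{n}>0$ satisfy
\begin{equation}
\label{eq:CD}
\max\left(1,M_{r},\frac{\Gamma(r+1+\nu)}{\nu\,\Gamma(\nu)\,r!}\right)
\frac{D_{n,r}}{N_{d,n,r}}<\cC_{n}\left(\frac{\cD_{n}}{\cN_{d,n}}\right)^{r}
\qquad(r\geq0).
\end{equation}
Write $z=\eta/\sigma(\eta)$ and, taking the two signs in $\alpha$ to be equal,
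define
\begin{align*}
\alpha&=\frac{\beta z^{\nu}\pm\sigma(\beta)}{\gamma z^{\nu}\pm\sigma(\gamma)},\\
E^{-1}&=\frac{\cD_{n}}{|g|\cN_{d,n}}
 \min_{\epsilon=\pm1}\left|\sqrt{\eta}+\epsilon\sqrt{\sigma(\eta)}\right|^{2},\\
Q&=\frac{\cD_{n}}{|g|\cN_{d,n}}
 \max_{\epsilon=\pm1}\left|\sqrt{\eta}+\epsilon\sqrt{\sigma(\eta)}\right|^{2},\\
k_{0}&=h|\sqrt{\tau}|\,(|\gamma|+|\sigma(\gamma)|)\,\cC_{n},\\
l_{0}&=h|\sqrt{\tau}|\,|1-z^{\nu}|\,|\beta-\alpha\gamma|\,\cC_{n},\\
\kappa&=\frac{\log Q}{\log E}\quad\text{and}\quad
c=4k_{0}Q\max\{E,5l_{0}E\}^{\kappa}.
\end{align*}
Assume that $E>1$, and that $0<z<1$ or else $|z|=1$ and $z\neq-1$. Then all
integers $p$ and $q\neq0$ of $\bK$ satisfy
\begin{equation}
\label{eq:result}
|\alpha-p/q|>\frac{1}{c|q|^{\kappa+1}}.
\end{equation}
\end{thm}

\begin{rem}
The condition $\beta/\gamma\notin\bK$ is stated in
\cite[Proposition~3.1(ii)]{V2} but left tacit in the theorems there. It is
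necessary, for otherwise $\alpha=\beta/\gamma\in\bK$. The statement also
presupposes that $\alpha$ and $d$ are defined. In particular, $z\neq1$.
\end{rem}

\begin{rem}
The proof gives slightly more: $\max\{E,5l_{0}E\}$ can be lowered to
$\max\{1,4l_{0}E\}$.
\end{rem}

We also obtain Theorem~3.5 of \cite{V2}.

\begin{thm}[Voutier]
\label{thm:disc}
Keep the notation of Theorem~$\ref{thm:main}$, but now define
\[
E=\frac{4|g|\cN_{d,n}}{\cD_{n}}\,
\frac{|\eta|-|\sigma(\eta)-\eta|}{|\sigma(\eta)-\eta|^{2}},\qquad
Q=\frac{2\cD_{n}}{|g|\cN_{d,n}}\,(|\eta|+|\sigma(\eta)|),
\]
$\kappa=\log Q/\log E$ and $c=4k_{0}Q\max\{E,2l_{0}E\}^{\kappa}$. Then
\eqref{eq:result} holds whenever $E>1$, $|1-z|<1$ and $|1-1/z|<1$.
\end{thm}

\section{Preliminary Lemmas}

In this section $\Real y>0$. We write $s=y+1/y$ and $\delta=y-1/y$, so that
$\Real s>0$ and $\delta^{2}=s^{2}-4$. The integral $J_{r}$ is the one in the
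Introduction.

\begin{lem}
\label{lem:error}
For $y\neq1$,
\begin{equation}
\label{eq:identity}
y^{2\nu}F_{r}(1/y)-F_{r}(y)=(y^{2\nu}-1)\,\delta^{2r}J_{r}/J_{0}.
\end{equation}
If $s$ is real, this has absolute value at most $|1-y^{2\nu}|\,|s-2|^{r}$.
\end{lem}

\begin{proof}
On the plane cut along $(-\infty,0]$, consider
\[
G(w)=\frac{w^{r+\nu}}{(w-y)^{r+1}(w-1/y)^{r+1}}.
\]
Near $w=y$, substitute $w=(y+x)/(1+yx)$. Then
\[
(w-y)(w-1/y)=\frac{-y\delta^{2}x}{(1+yx)^{2}},\qquad
dw=\frac{-y\delta\,dx}{(1+yx)^{2}},
\]
and so
\[
G(w)\,dw=\frac{(-1)^{r}y^{\nu}}{\delta^{2r+1}}\,
(1+x/y)^{r+\nu}(1+yx)^{r-\nu}\,\frac{dx}{x^{r+1}}.
\]
Thus the residue of $G$ at $y$ is $(-1)^{r}\delta^{-2r-1}y^{\nu}F_{r}(1/y)$.
Replacing $y$ by $1/y$, and hence $\delta$ by $-\delta$, gives the residue at
$1/y$.

Integrate $G$ around a keyhole contour. The two circles contribute nothing in
the limit, as $0<\nu<1$. On the upper and lower sides of the cut,
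$G(-u)=(-1)^{r}e^{\pm i\pi\nu}u^{\nu-1}(u+1/u+s)^{-r-1}$, so together they
contribute $(-1)^{r}2i\sin(\pi\nu)J_{r}$. By the residue theorem,
\[
y^{\nu}F_{r}(1/y)-y^{-\nu}F_{r}(y)=\frac{\sin\pi\nu}{\pi}\,\delta^{2r+1}J_{r}.
\]
For $r=0$ the left side is $y^{\nu}-y^{-\nu}\neq0$. Dividing by that case gives
\eqref{eq:identity}.

If $s$ is real, then $u+1/u+s\geq s+2>0$, so $0<J_{r}/J_{0}\leq(s+2)^{-r}$.
\end{proof}

\begin{lem}
\label{lem:det}
If $y\neq1$, then $F_{r}(y)F_{r+1}(1/y)\neq F_{r+1}(y)F_{r}(1/y)$.
\end{lem}

\begin{proof}
The difference of the two sides, multiplied by $y^{2r+1}$, is a polynomial
$\Delta(z)$ in $z=y^{2}$ of degree at most $2r+1$, with
$\Delta(0)=\frac{2\nu}{r+1}\binom{r-\nu}{r}\binom{r+\nu}{r}\neq0$.
As $z\to1$ through real values, Lemma~\ref{lem:error} gives
$F_{j}(y)=z^{\nu}F_{j}(1/y)+O(|1-z|^{2j+1})$ for $j=r,r+1$, so
$\Delta(z)=O(|1-z|^{2r+1})$. Hence $\Delta(z)=\Delta(0)(1-z)^{2r+1}$.
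\end{proof}

\begin{lem}
\label{lem:size}
{\rm (a)} If $y>0$, then $0<F_{r}(y)\leq\max(1,y/2)\,(s+2)^{r}$.

\noindent
{\rm (b)} If $|y|=1$, then $|F_{r}(y)|\leq2(s+2)^{r}$.
\end{lem}

\begin{proof}
Since $F_{0}=1$, we may take $r\geq1$.

(a) Write $(1+sx+x^{2})^{r}=\sum a_{j}x^{j}$. The $a_{j}$ are positive, their
sum is $(s+2)^{r}$, and $a_{r-1}=a_{r+1}$. As
$\binom{r+\nu}{k}\binom{r-\nu}{r-k}\leq\binom{r+1}{k}\binom{r}{r-k}$, the number
$F_{r}(y)$ is at most the coefficient of $x^{r}$ in $(1+yx)^{r+1}(1+x/y)^{r}$.
That coefficient is $a_{r}+ya_{r-1}=a_{r}+(y/2)(a_{r-1}+a_{r+1})$.

(b) Here $0<s\leq2$. The function $(1+yx)^{r+\nu}(1+x/y)^{r-\nu}$ is analytic
for $|x|<1$, where its absolute value is
\[
|1+yx|^{2\nu}\,|1+sx+x^{2}|^{r-\nu}\leq4^{\nu}(s+2)^{r-\nu}\leq2(s+2)^{r}.
\]
Now apply Cauchy's inequality.
\end{proof}

\begin{rem}
As $y\to\infty$, the ratio $F_{r}(y)/(s+2)^{r}$ tends to $\binom{r+\nu}{r}$,
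which is unbounded in $r$. So the bound in (b) fails for large real $y$, and its
use in \cite[Section~6.2]{V2} needs $z$ not to be too small. We shall see that
$E>1$ supplies such a restriction.
\end{rem}

\section{Proof of Theorem~\ref{thm:main}}

\subsection{Construction of approximations}
\label{sec:construct}

Let $y=z^{1/2}$. In this subsection we use only that $\Real y>0$ and $y\neq1$.
Write $\eta=\lambda y$ and $\sigma(\eta)=\lambda/y$. Then
$\lambda^{2}=\eta\sigma(\eta)\in\bK$ and $\lambda/g$ is an algebraic integer.
Put
\[
T_{r}=h_{r}\left(\frac{\lambda}{g}\right)^{r}\frac{M_{r}D_{n,r}}{N_{d,n,r}},
\qquad\mu=\frac{|\lambda|\,\cD_{n}}{|g|\,\cN_{d,n}}.
\]
By \eqref{eq:CD},
\begin{equation}
\label{eq:T}
0<|T_{r}|<h\cC_{n}\mu^{r}.
\end{equation}

By \eqref{eq:XF}, the numbers $T_{r}F_{r}(y)$, $T_{r}F_{r}(1/y)$ and
$T_{r}F_{r}(1)$ are the values of
\[
\frac{h_{r}}{g^{r}}\,\frac{D_{n,r}}{N_{d,n,r}}\,X^{*}_{m,n,r}(a,b)
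\]
at $(a,b)=(\eta,\sigma(\eta))$, $(\sigma(\eta),\eta)$ and $(\lambda,\lambda)$.
By \eqref{eq:int}, this expression is $h_{r}$ times a polynomial over $\bZ$ in
$b/g$ and $(b-a)/(dg)$, so all three numbers are algebraic integers. It is also
a form in $a,b$ with coefficients in $\bK$. Hence $\xi_{r}=T_{r}F_{r}(y)$ lies
in $\bL$ and $\sigma(\xi_{r})=T_{r}F_{r}(1/y)$, while $(T_{r}F_{r}(1))^{2}$ is a
non-zero integer of $\bK$.

Let $\rho=1$ if the sign in $\alpha$ is $+$. If it is $-$, let
$\rho=\sqrt{\tau}$ when $\bK\neq\bQ$, and let $\rho=1/\sqrt{t}$ when $\bK=\bQ$
and $\bL=\bQ(\sqrt{t})$ with $t$ a squarefree integer. Then
$0<|\rho|\leq|\sqrt{\tau}|$, and $\rho(x\pm\sigma(x))$ is an integer of $\bK$ for
every integer $x$ of $\bL$ (in the last case because $2x\in\bZ[\sqrt{t}]$). So
\[
p_{r}=\rho\bigl(\beta\xi_{r}\pm\sigma(\beta\xi_{r})\bigr),\qquad
q_{r}=\rho\bigl(\gamma\xi_{r}\pm\sigma(\gamma\xi_{r})\bigr)
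\]
are integers of $\bK$. The linear map taking $(\xi_{r},\sigma(\xi_{r}))$ to
$(p_{r},q_{r})$ is invertible, since $\beta/\gamma\notin\bK$. Therefore, by
Lemma~\ref{lem:det},
\begin{equation}
\label{eq:det}
p_{r}q_{r+1}\neq p_{r+1}q_{r}.
\end{equation}
The definition of $\alpha$ says that
$\pm(\alpha\sigma(\gamma)-\sigma(\beta))=z^{\nu}(\beta-\alpha\gamma)$, whence
\begin{equation}
\label{eq:form}
q_{r}\alpha-p_{r}
=\rho\,(\beta-\alpha\gamma)\,T_{r}\bigl(y^{2\nu}F_{r}(1/y)-F_{r}(y)\bigr).
\end{equation}

\subsection{Estimates}
\label{sec:estimates}

Under either hypothesis on $z$, the number $s=y+1/y$ is real and positive. The
two values of $(\sqrt{\eta}\pm\sqrt{\sigma(\eta)})^{2}$ are $\lambda(s\pm2)$, so
\[
Q=\mu(s+2),\qquad E^{-1}=\mu|s-2|.
\]
By \eqref{eq:T} and Lemma~\ref{lem:size}(a), we have
$1\leq|T_{r}F_{r}(1)|<h\cC_{n}(4\mu)^{r}$ for every $r$. Thus $\mu\geq1/4$, and
$E>1$ forces $s<6$. In particular $|y|^{\pm1}<6$, and Lemma~\ref{lem:size} gives
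$|F_{r}(y^{\pm1})|\leq3(s+2)^{r}$. Together with \eqref{eq:T}, \eqref{eq:form}
and Lemma~\ref{lem:error}, this yields
\begin{equation}
\label{eq:bounds}
|q_{r}|<3k_{0}Q^{r},\qquad|q_{r}\alpha-p_{r}|\leq l_{0}E^{-r}.
\end{equation}

By \eqref{eq:det}, infinitely many $q_{r}$ are non-zero, so $Q\geq1$ and
$\kappa\geq0$. Given $p$ and $q$, let $r\geq0$ be the least integer with
$E^{r}\geq4l_{0}|q|$. Then $E^{r}\leq\max\{1,4l_{0}E\}|q|$. By \eqref{eq:det},
there is $j\in\{r,r+1\}$ with $pq_{j}\neq qp_{j}$, and
\[
1\leq|pq_{j}-qp_{j}|\leq|q_{j}|\,|q\alpha-p|+|q|\,|q_{j}\alpha-p_{j}|
\leq|q_{j}|\,|q\alpha-p|+\tfrac14 .
\]
Since $|q_{j}|<3k_{0}Q^{r+1}$ and $Q^{r}=(E^{r})^{\kappa}$, we conclude that
\[
|q\alpha-p|>\frac{1}{4k_{0}Q^{r+1}}
\geq\frac{1}{4k_{0}Q\max\{1,4l_{0}E\}^{\kappa}|q|^{\kappa}}
\geq\frac{1}{c|q|^{\kappa}}.
\]
This proves Theorem~\ref{thm:main}.

\section{Proof of Theorem~\ref{thm:disc}}

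Section~\ref{sec:construct} applies unchanged, and now
\[
Q=2\mu(|y|+1/|y|),\qquad E^{-1}=\frac{\mu|\delta|^{2}}{4(|y|-|\delta|)}.
\]
As $|y|^{\pm1}<2$, Lemma~\ref{lem:size}(a) gives
\[
|F_{r}(y^{\pm1})|\leq F_{r}(|y|^{\pm1})\leq(|y|+1/|y|+2)^{r}\leq(Q/\mu)^{r}.
\]

For $u>0$, the values of $1/(u+1/u+s)$ lie in a single closed quadrant, so
\[
\int_{0}^{\infty}\frac{u^{\nu-1}\,du}{|u+1/u+s|}
\leq|\Real J_{0}|+|\operatorname{Im}J_{0}|\leq\sqrt{2}\,|J_{0}|.
\]
Also $|u+1/u+s|\geq|s+2|$, because $\Real s>0$. Hence
$|J_{r}/J_{0}|\leq\sqrt{2}\,|s+2|^{-r}$. The number $x=1-|1-1/z|$ lies in
$(0,1)$, and $(\Real(1/y))^{2}\geq\Real(1/z)\geq x\geq x^{2}$. Therefore
\[
|s+2|=|y|\,|1+1/y|^{2}\geq4|y|\Real(1/y)\geq4|y|x=4(|y|-|\delta|).
\]
By \eqref{eq:identity}, \eqref{eq:T} and \eqref{eq:form}, the bounds
\eqref{eq:bounds} become
\[
|q_{r}|<k_{0}Q^{r},\qquad|q_{r}\alpha-p_{r}|\leq\sqrt{2}\,l_{0}E^{-r}.
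\]
Repeat the last paragraph of Section~\ref{sec:estimates}, taking the least
$r\geq0$ with $E^{r}\geq2l_{0}|q|$. It gives
$|q_{j}|\,|q\alpha-p|\geq1-1/\sqrt{2}>1/4$, and so
\[
|q\alpha-p|>\frac{1}{4k_{0}Q^{r+1}}\geq\frac{1}{c|q|^{\kappa}}.
\]
This proves Theorem~\ref{thm:disc}.

\end{document}
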